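# Sharp Efficiency Limit of the Repetitive Penrose Process in Rastall Rotating Black Holes with Quintessence

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically how efficient the repetitive Penrose process can be around a rotating Rastall black hole in a quintessence field. The largest energy utilization efficiency tabulated so far for this spacetime is $43.69\%$. For incident particles of unit specific energy, we prove that the supremum in the test-particle limit is
$$\Xi_*=\frac{4}{8-\sqrt2}\simeq 60.74\%.$$
The bound covers every hole with an equatorial static limit, and every hole with Rastall coupling $0\le\alpha\le 2/3$. The decay radius and the fragment masses may change at each step, and finite steps are controlled by an explicit error term. We also obtain the sharp bound for higher incident energies, which rises to $76.13\%$. Kerr black holes already approach these values. A weak quintessence field lowers the best efficiency by about $0.757\sqrt{\hat N_s/(1-\alpha)}$, where $\hat N_s$ is the dimensionless structure parameter. Without a static limit the bound fails at $\alpha=0.95$, and the supremum tends to $100\%$ as $\alpha\to1$. We further prove that, inside a static limit, the incident particle stops the iteration at every specific energy $\hat E_0\geq1$.

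## 1. Introduction

A spinning black hole stores part of its mass as rotational energy. Penrose showed that this energy can be released when a particle splits in the ergoregion and a fragment of negative energy is captured [1]. Christodoulou identified the irreducible mass $M_{\rm irr}$, which such a capture cannot decrease [2]. The gain from a single decay was bounded by Bardeen, Press and Teukolsky and by Wald [3,4].

Ruffini and collaborators considered a sequence of decays, each at a common radial turning point of the three particles, with the mass and spin updated after every capture [5,6]. In their Kerr examples, most of the lost rotational energy becomes irreducible mass. The fraction that is actually delivered is the energy utilization efficiency $\Xi$ [7]. The process has since been followed numerically in Kerr–de Sitter, accelerating Kerr, Kerr–Taub–NUT, Gauss–Bonnet, Simpson–Visser, Kerr–Bertotti–Robinson and Hořava backgrounds [8–12]. For neutral particles the reported values of $\Xi$ are usually well below one half, although larger ones have been reported for accelerating holes [9].

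Rastall gravity relaxes the conservation law of the energy-momentum tensor [13]. Its rotating black hole metrics with a surrounding field [14] contain a structure parameter $N_s$ and the coupling $\alpha$. The work closest to ours is that of Sabir et al. [15], who studied the repetitive process in this geometry. They observed numerically that the incident particle sets the stopping spin when $\hat E_0=1$, and that $\Xi$ grows with $N_s$ and $\alpha$ at fixed decay radius. Their best tabulated efficiency is $43.69\%$, and they suggested that the Rastall parameters can raise it above $50\%$.

These calculations sample particular spins, radii and fragments. To our knowledge, the largest possible value of $\Xi$ has not been determined, even for Kerr. Here we find it in closed form, within the model of Refs. [6,15]. The main step is a local inequality that prevents the incident particle from turning too close to the horizon. It forces the captured fragment to remove a minimum amount of angular momentum per unit energy, and this forces a minimum growth of $M_{\rm irr}$.

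Section 2 describes the geometry and the decay. Section 3 treats the stopping conditions. Section 4 proves the efficiency bound and analyzes the roles of $N_s$ and $\alpha$. Section 5 compares the results with earlier work. We set $G=c=1$. Apart from quoted results, all decimals are evaluations of explicit formulas.

## 2. Penrose Decays in the Rastall Rotating Geometry

For the quintessence equation of state $\omega_s=-2/3$, the metric is [14,15]
$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2, \tag{2.1}
$$
where $\Sigma=r^2+a^2\cos^2\theta$ and
$$
\Delta=r^2-2Mr+a^2-N_sr^\zeta,\qquad \zeta=\frac{3}{1-\alpha}. \tag{2.2}
$$
We take $M,a>0$, $N_s\ge0$ and $0\le\alpha<1$, so that $\zeta\ge3$. We write $\hat a=a/M$, $\hat r=r/M$ and $\hat N_s=N_sM^{\zeta-2}$.

The second derivative $\Delta''$ is nonincreasing and at most $2$. In particular, $\Delta'$ is concave. The event horizon $r_+$ is the unique zero of $\Delta$ with $\Delta'>0$. We consider only holes that have such a nondegenerate horizon. The exterior extends to the cosmological horizon, or to infinity if $N_s=0$.

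On the equator $g_{tt}=(a^2-\Delta)/r^2$. We say that the hole *has a static limit* if $\Delta=a^2$ at some $r>r_+$, and call the first such radius $r_E$. Maximizing $(r-2M)/r^{\zeta-1}$ shows that this happens exactly when
$$
\hat N_s\le \frac{(\zeta-2)^{\zeta-2}}{2^{\zeta-2}(\zeta-1)^{\zeta-1}}. \tag{2.3}
$$

### 2.1 Turning points

Consider an equatorial particle with mass $\mu>0$, specific energy $\hat E$ and angular momentum $p_\phi$. Put $j=p_\phi/\mu-a\hat E$. Its radial motion obeys
$$
\mathcal R\equiv r^2\dot r^2=\frac{\Pi^2-\Delta(r^2+j^2)}{r^2},\qquad \Pi=\hat Er^2-aj, \tag{2.4}
$$
with $\Pi>0$ for future-directed motion in the exterior. Expanding gives
$$
\mathcal R=(\hat E^2-1)r^2+2Mr+\frac{2Mj^2}{r}+N_sr^\zeta+N_sj^2r^{\zeta-2}-(j^2+2a\hat Ej+a^2). \tag{2.5}
$$

Let $s=\sqrt\Delta$. At a turning point we can write
$$
j=r\gamma v,\qquad \Pi=r\gamma s,\qquad \hat E=\frac{\gamma(s+av)}{r},\qquad \gamma=(1-v^2)^{-1/2}. \tag{2.6}
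$$
Here $v\in(-1,1)$ is the azimuthal velocity in Carter's frame [16]. Differentiating (2.4) at the turning point yields
$$
\mathcal R'=\frac{\gamma^2}{r}Q(v),\qquad Q(v)=2s^2(1+v^2)+4asv-r\Delta'. \tag{2.7}
$$
In the ergoregion $s<a$, and therefore
$$
\frac{d\hat E}{dv}=\frac{\gamma^3(a+sv)}{r}>0,\qquad \frac{dQ}{dv}=4s(a+sv)>0. \tag{2.8}
$$
The energy takes every real value once, and it is negative exactly when $v<-s/a$.

Particle 0, with $\hat E_0\ge1$, splits into particles 1 and 2 at a common turning point $r_p$. Conservation of momentum reads
$$
\mu_0\gamma_0=\mu_1\gamma_1+\mu_2\gamma_2,\qquad \mu_0\gamma_0v_0=\mu_1\gamma_1v_1+\mu_2\gamma_2v_2. \tag{2.9}
$$
If $\hat E_1<0$, then $v_1<v_0$ by (2.8), and hence $v_0<v_2$. Conversely, any $v_1<v_0<v_2$ determine positive masses through (2.9). The reverse triangle inequality then gives the mass deficit $\mu_1+\mu_2<\mu_0$.

### 2.2 Evolution of the black hole

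Let $e=-\mu_1\hat E_1>0$ be the extracted energy, and put $\beta=j_1/\hat E_1$. As in Ref. [15], we keep $N_s$ and $\alpha$ fixed and add the energy and angular momentum of particle 1 to $M$ and $aM$. This gives
$$
M_{\rm new}=M-e,\qquad a_{\rm new}=a-\frac{\beta e}{M-e}. \tag{2.10}
$$
The irreducible mass is $M_{\rm irr}=\sqrt A/2$, where
$$A=r_+^2+a^2=2Mr_++N_sr_+^\zeta.$$
The extractable energy is defined as $M-M_{\rm irr}$. After $n$ decays the efficiency is therefore [7,15]
$$
\Xi_n=\frac{M_0-M_n}{(M_0-M_n)+(M_{{\rm irr},n}-M_{{\rm irr},0})}. \tag{2.11}
$$

When discussing a single decay, **we use units in which $r_+=1$ before the decay**. Define
$$
d=\Delta'(1),\qquad p=\zeta N_s,\qquad q=2-d,\qquad m=\zeta-1.
$$
The horizon equations become
$$
2M=q-p,\qquad a^2=1-d-p+N_s\le1-d. \tag{2.12}
$$
Thus $0<d<1$, $M<1$ and $1<A\le q<2$.

Differentiate $\Delta(r_+)=0$ along (2.10) at $e=0$. We obtain
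$$
W\equiv\frac{dr_+}{de}=\frac2d\Big(\frac{a\beta}{M}-1\Big),\qquad \frac{dA}{de}=qW-2. \tag{2.13}
$$
The irreducible mass gained per unit of extracted energy is then
$$
\lambda\equiv\frac{dM_{\rm irr}}{de}=\frac{qW-2}{4\sqrt A}=\frac{1}{d\sqrt A}\Big(\frac{q\,a\beta}{2M}-1\Big). \tag{2.14}
$$
As $\mu_0\to0$, the efficiency of this decay tends to $1/(1+\lambda)$.

## 3. Iterative Stopping Conditions

We call a decay *admissible* if it satisfies three conditions:

1. Particle 1 has negative energy.
2. Particles 0 and 2 have $\mathcal R'(r_p)>0$ and no turning point farther out.
3. Particle 1 reaches the event horizon.

Conditions 2 and 3 express the requirements on the effective potentials in Refs. [6,15]. Reference [15] also requires a positive extractable energy and a nondecreasing $M_{\rm irr}$. Our upper bounds do not need these two requirements, and all our examples satisfy them.

**Theorem 1.** *Consider a decay with $\hat E_0\ge1$ and $\hat E_1<0$ at a radius where $\Delta'(r_p)\ge0$. It is admissible if and only if $Q(v_0)>0$. If the hole has a static limit, this criterion applies throughout $r_+<r_p<r_E$.*

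*Proof.* Necessity follows from (2.7). Suppose that $Q(v_0)>0$. Since $v_2>v_0$, (2.8) gives $Q(v_2)>0$ and $\hat E_2>1$. For $\hat E\ge1$ and $\zeta\ge3$, every term of (2.5) is convex in $r$. Hence $\mathcal R>0$ for all $r>r_p$, for both particles 0 and 2.

Concavity gives $\Delta'\ge0$ on $[r_+,r_p]$, so $s<a$ there. At any turning point of particle 1 in $(r_+,r_p]$ we have $v<-s/a$, and thus
$$
Q(v)<Q(-s/a)=-2s^2(1-s^2/a^2)-r\Delta'<0.
$$
The particle therefore moves inward from $r_p$. It cannot turn again, because the next zero of $\mathcal R$ would have $\mathcal R'\ge0$. Also $\Pi(r_+)\neq0$, since otherwise (2.4) would be negative just outside the simple zero of $\Delta$. Hence the particle crosses the horizon.

Finally, $\Delta'(r_E)\ge0$, so concavity gives $\Delta'>0$ on $[r_+,r_E)$. ∎

The capture argument is an instance of known results on negative-energy geodesics [17].

The inequalities $Q(v_0)<Q(v_2)<Q(1)$ show that the condition on particle 0 fails before the condition on particle 2. This proves what was observed numerically in Ref. [15] for $\hat E_0=1$.

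For $\hat E_0>1$, Refs. [6,15] assign the threshold to particle 2 and place it at the circular photon orbit, $Q(1)=0$. That condition is necessary but not sufficient. The exact threshold is $Q(v_0)=0$, the circular orbit with specific energy $\hat E_0$.

We next derive two quantitative constraints. Suppose that $1\le\hat E_0\le\mathcal E$, and set
$$
c=\frac{4\mathcal E}{\sqrt{1+\mathcal E^2}}\in[2\sqrt2,4]. \tag{3.1}
$$
From now on $c$ denotes this constant. The value $c=4$ corresponds to $\mathcal E=\infty$.

**Lemma 1.** *Every admissible decay satisfies $\Delta'(r_p)<c\sqrt{\Delta(r_p)}$.*

*Proof.* Put $u=\hat E_0/\sqrt{1+\hat E_0^2}$, so that $2u^2\ge1$ and $4u\le c$. At $r=r_p$, (2.6) and (2.7) give
$$Q(v_0)=\frac{4\hat E_0rs}{\gamma_0}-\frac{2s^2}{\gamma_0^2}-r\Delta'.$$
Since $Q(v_0)>0$,
$$
\Delta'<4\hat E_0s/\gamma_0. \tag{3.2}
$$
Suppose that $\Delta'\ge4us$. We have $2a\le1+a^2=2M+N_s\le2M+pr^m$, and so
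$$
r-a\ge\Delta'/2\ge2us\ge s/u.
$$
The specific energy at velocity $u$ is then $\hat E_0(a+s/u)/r\le\hat E_0$. By (2.8), $v_0\ge u$, so $\gamma_0\ge\sqrt{1+\hat E_0^2}$. Now (3.2) gives $\Delta'<4us$, a contradiction. ∎

**Lemma 2.** *For an admissible decay and every $r\in(1,r_p]$, we have $s(r)<a$ and*
$$
\lambda>\Lambda(r)\equiv\frac{1}{d\sqrt A}\left[\Big(1+\frac{p}{2M}\Big)\frac{r^2}{1-s(r)/a}-1\right]>0. \tag{3.3}
$$
*Moreover, $\lambda\to\Lambda(r_p)$ as $v_1\to-1$.*

*Proof.* Particle 1 passes through $r$, so (2.4) gives $\hat E_1r^2-aj_1>s|j_1|$. Because $\hat E_1<0$, this forces $j_1<0$ and $(a-s)\beta>r^2$ with $\beta>0$. Substitution in (2.14) proves (3.3). At $r_p$, (2.6) gives $\beta=r_p^2/(a+s/v_1)$, which proves the limit. ∎

## 4. Efficiency of the Repetitive Penrose Process

A *run* is a finite sequence of admissible decays linked by (2.10). All its states, including the last, are black holes in the sense of Section 2. The radii, masses and incident energies may differ from step to step.

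We measure the step size by
$$
\eta=\max_{\rm steps}\frac{e\,r_+^2}{a^2\,\Delta'(r_+)}, \tag{4.1}
$$
where the geometry is evaluated before each decay. The test-particle limit is $\eta\to0$.

Define
$$
\lambda_*(\mathcal E)=\frac1{\sqrt2}\left[\frac{4\mathcal E+\sqrt{1+\mathcal E^2}}{2\sqrt{3\mathcal E^2-1}}-1\right],\qquad \Xi_*(\mathcal E)=\frac1{1+\lambda_*(\mathcal E)}. \tag{4.2}
$$
In particular,
$$
\Xi_*(1)=\frac4{8-\sqrt2}\simeq0.6074,\qquad \Xi_*(\infty)=\Big(1+\frac{5-2\sqrt3}{2\sqrt6}\Big)^{-1}\simeq0.7613.
$$

**Theorem 2.** *Suppose that the initial hole has a static limit, or that $\alpha\le2/3$. Every run with $1\le\hat E_0\le\mathcal E$ and $\eta\le1/30$ satisfies*
$$
\Xi_n<\frac{1}{1+\lambda_*(\mathcal E)-9\eta}. \tag{4.3}
$$
*The constant $\lambda_*$ is optimal. There are Kerr runs at fixed $\hat r_p$, continued until they stop, for which $\eta\to0$ and $\Xi_n\to\Xi_*(\mathcal E)$. For each $\alpha$, the same value is approached by runs with small $N_s>0$.*

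The error term does not depend on the number of decays. We first bound $\lambda$, then pass to finite steps, and finally construct the optimal runs.

### 4.1 Minimum growth of the irreducible mass

Introduce
$$
k=\frac1{\sqrt{c^2-4}},\qquad Y_*=\frac{ck-1}{2},\qquad K=k+2Y_*=\sqrt2\,\lambda_*,\qquad \kappa=\frac{c+4}{c^2-4}.
$$
These satisfy $k^2=Y_*(1+Y_*)$ and $Y_*=2k^2/(1+ck)$. On the range (3.1),
$$
k\le\tfrac12,\qquad ck\le\sqrt2,\qquad Y_*<0.21,\qquad 0.44<K<0.915,\qquad \tfrac23\le\kappa<1.708. \tag{4.4}
$$

**Proposition.** *If the hole has a static limit or $\alpha\le2/3$, every admissible decay has $\lambda>\lambda_*$.*

*Proof.* The function $\Delta'-c\sqrt\Delta$ is positive at the horizon and negative at $r_p$, by Lemma 1. Let $r=1+y\in(1,r_p)$ be its first zero, and let $s=s(r)$. By Lemma 2, it suffices to prove $\Lambda(r)>\lambda_*$.

Put
$$
Y=\frac yd,\qquad S=\frac sd,\qquad P=\frac pd,\qquad \sigma=\frac sa,\qquad w=r^m-1,\qquad Z=K-2Y-S.
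$$
The equation $\Delta'(r)=cs$ becomes
$$
1+2Y-cS=Pw. \tag{4.5}
$$
Integrate $\Delta'$ over $[1,r]$. Concavity bounds the integral from below by the trapezoid rule, and $\Delta''\le2$ bounds it from above. Hence
$$
\tfrac12Y(1+cS)\le S^2\le Y+Y^2. \tag{4.6}
$$

If $S\ge k$, then (4.6) gives $Y\ge Y_*$, so $Z\le0$. If $S<k$, we claim that
$$
Y<0.21,\qquad S>2.4\,Y,\qquad Z\le\kappa Pw. \tag{4.7}
$$
The left inequality in (4.6) gives $Y\le2S^2/(1+cS)<Y_*$ and $S/Y>(k^{-1}+c)/2\ge1+\sqrt2$. The right inequality, together with the tangent to $\sqrt{1+4S^2}$ at $S=k$, gives
$$
1+2Y\ge\sqrt{1+4S^2}\ge ck-\frac4c(k-S).
$$
It follows that $Z\le(1+4/c)(k-S)$ and, by (4.5), that $Pw\ge(c-4/c)(k-S)$. This proves (4.7).

Next, $M<1$ and $(1-\sigma)^{-1}\ge1+\sigma+\sigma^2$. The bracket in (3.3) is therefore at least $p/2+2y+\sigma+(y+\sigma)^2$. With $b=1-a^2\ge d$, we obtain
$$
\frac P2+2Y+\frac Sa+d\Big(Y+\frac Sa\Big)^2\le\sqrt2\,\Lambda(r)\sqrt{1-\frac b2}. \tag{4.8}
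$$

Assume for a contradiction that $\sqrt2\,\Lambda(r)\le K$. Using $1/a\ge1+d/2$ and $\sqrt{1-b/2}\le1-d/4$ in (4.8), we find
$$
\frac P2+Gd\le Z,\qquad G\equiv\frac K4+\frac S2+(Y+S)^2. \tag{4.9}
$$
In particular $Z>0$, so $S<k$ and (4.7) applies. We treat three cases.

*Case 1: $\alpha\le2/3$.* Here $m\le8$, so $w\le \exp(8dY)-1$. The inequality $1/(\exp t-1)\ge1/t-1/2$ for $t>0$, together with (4.7), gives
$$
P\ge\frac Z\kappa\Big(\frac1{8dY}-\frac12\Big).
$$
Inserting this in (4.9) yields
$$
\frac{Z}{16\kappa dY}+Gd\le Z\Big(1+\frac1{4\kappa}\Big).
$$
The arithmetic-geometric mean inequality and (4.4) now give
$$
G\le4\kappa\Big(1+\frac1{4\kappa}\Big)^2YZ\le9YZ.
$$
On the other hand, (4.6) gives $S^2\ge Y/2+1.4\,SY$. Using also $S>2.4Y$,
$$
\begin{aligned}
G-9YZ&=\frac K4+\frac S2+S^2+11SY+19Y^2-9KY\\
&\ge\frac K4+1.7\,Y+48Y^2-9KY\\
&\ge Y\big(\sqrt{48K}+1.7-9K\big).
\end{aligned}
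$$
For $K<0.915$ we have $\sqrt{48K}>7.2K$ and $1.8K<1.7$. The last expression is positive, a contradiction.

In the other two cases the hole has a static limit. Then $\Delta'>0$ on $[1,r_E)$, and $r<r_E$ by Lemma 2.

*Case 2: static limit and $a\le2/3$.* Regard $(\Delta')^2$ as a function of $\Delta\in[0,a^2]$. It is concave, because its derivative $2\Delta''$ is nonincreasing. It equals $d^2$ at $\Delta=0$ and is nonnegative at $\Delta=a^2$. Therefore
$$c^2S^2\ge1-\sigma^2.$$
The assumption $\Lambda(r)\le\lambda_*$ and (3.3) give
$$
\frac{\sigma}{1-\sigma}\le\lambda_*d\sqrt{2-d}\le\lambda_*<\frac23.
$$
Hence $\sigma<2/5$, and
$$
S^2>\frac{0.84}{c^2},\qquad S>\frac{0.916}{c},\qquad Y\ge\frac{S^2}{1+Y}>\frac{0.694}{c^2}. \tag{4.10}
$$

Let $V=Y+S/a$. By (4.8), $V+dV^2<1$, so $dV^2\le\min(V^2,1-V)<1/2$. By (2.12), $p\ge b-d\ge0$, and thus $P/2\ge(b-d)V^2$. Since $b\ge5/9$, (4.8) implies
$$
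2Y+\tfrac32S+\tfrac54S^2\le2Y+\frac Sa+bV^2\le K\sqrt{\frac{13}{18}}<0.85K.
$$
By (4.10), the left side exceeds $1.374/c+2.43/c^2$. From $ck\le\sqrt2$ we have
$$
K=k+\frac{4k^2}{1+ck}\le\frac{\sqrt2}{c}+\frac{8}{(1+\sqrt2)c^2},
$$
so the right side is less than $1.203/c+2.82/c^2$. Together these require $0.171c<0.39$, which contradicts $c\ge2\sqrt2$.

*Case 3: static limit and $a>2/3$.* Now $13/9<A<2$. For $0\le t<a^2$, (2.12) gives $\Delta(1+t)\le t(d+t)<a^2$. Hence $r_E\ge1+a^2=A$ and $\Delta'(A)\ge0$. This means that
$$
p(A^m-1)\le d+2a^2\le A.
$$
Also $y<0.21\times5/9$, so $r^3<1.4<A$. Put $T=A^{m/3}>1$. Convexity of the exponential gives
$$
w\le\frac{3\ln r}{\ln A}(T-1)\le\frac{3y}{\ln A}(T-1).
$$
Consequently,
$$
\frac{pw^2}{y^2}\le\frac{9A}{\ln^2A}\,\frac{T-1}{T^2+T+1}\le\frac{9\times10.7}{3+2\sqrt3}<15. \tag{4.11}
$$
Here we used that $A/\ln^2A$ decreases on $[13/9,2]$ and is less than $10.7$ at the left endpoint. We also used $(T^2+T+1)/(T-1)=(T-1)+3+3/(T-1)\ge3+2\sqrt3$.

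By (4.7) and (4.9),
$$Gd\le P\big(\kappa w-\tfrac12\big)\le \tfrac12P\kappa^2w^2.$$
With (4.11) this gives $G<7.5\kappa^2Y^2<22Y^2$. However, $Z>0$ implies $K>4.4Y$. By (4.7),
$$
G>2.3\,Y+(3.4\,Y)^2>\Big(\frac{2.3}{0.21}+11.56\Big)Y^2>22Y^2.
$$
This contradiction completes the proof. ∎

### 4.2 Finite steps

We now prove (4.3). Since $M$ decreases along a run, so does $\hat N_s$. Condition (2.3) is therefore preserved, and the Proposition applies at every step.

Fix one step. By (2.14), the inequality $\lambda>\lambda_*$ is equivalent to
$$
W>W_*\equiv\frac{2+4\sqrt A\,\lambda_*}{q}.
$$
Put $C=(1+W_*)^2$. From $1<A\le q<2$ and (4.4),
$$
1.6<W_*<4.6,\qquad qC\le\Big(\sqrt q+\frac2{\sqrt q}+4\lambda_*\Big)^2\le(3+4\lambda_*)^2<31.3.
$$
For $\eta\le1/30$, the number $t_0=e(W_*-C\eta)$ thus lies in $(0,eW_*)$.

Equations (2.10) and (2.13) give $a-a_{\rm new}>e(1+dW_*/2)/a$. Since $a_{\rm new}>0$,
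$$
a^2-a_{\rm new}^2>e(2+dW_*)-\frac{e^2}{a^2}\Big(1+\frac{dW_*}2\Big)^2.
$$
For $0\le t\le t_0$, we use $\Delta(1+t)\le t(d+t)$ and $\eta\ge e/(a^2d)$ to obtain
$$
\begin{aligned}
\Delta_{\rm new}(1+t)&=\Delta(1+t)+2e(1+t)-(a^2-a_{\rm new}^2)\\
&<\frac{e^2}{a^2}\Big[-C+a^2(W_*^2+2W_*)+\Big(1+\frac{dW_*}{2}\Big)^2\Big]\le0.
\end{aligned}
$$
The last inequality follows from $a^2\le1-d$ and $(1+dW_*/2)^2\le1+d(W_*^2+2W_*)$.

The new event horizon cannot lie below $r=1$. Indeed, $\Delta_{\rm new}'$ is concave and is positive both at that horizon and at $r=1$, which would force $\Delta_{\rm new}(1)>0$. Hence $r_{+,\rm new}>1+t_0$.

Using $A=2Mr_++N_sr_+^\zeta$, convexity of $r^\zeta$, and $e\le\eta a^2d\le\eta/4$, we find
$$
A_{\rm new}-A>(q-2e)t_0-2e\ge e\big(4\sqrt A\,\lambda_*-qC\eta-2eW_*\big)>e\big(4\sqrt A\,\lambda_*-34\eta\big).
$$
Let $\ell=\lambda_*-9\eta$, which lies in $(0,1)$. Then $4\sqrt A\,\ell+4e\ell^2\le4\sqrt A\,\lambda_*-35\eta$. It follows that $A_{\rm new}>(\sqrt A+2e\ell)^2$, that is,
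$$
M_{\rm irr,new}-M_{\rm irr}>(\lambda_*-9\eta)\,e. \tag{4.12}
$$
This inequality does not depend on the choice of units. Summing it over the run and using (2.11) proves (4.3).

### 4.3 Runs that approach the bound

Take a Kerr hole and a finite $\hat E_0=\mathcal E$. At $r_p=1+dY$ we have $s=dS$, with $S=\sqrt{Y+Y^2}$. As $d\to0$ at fixed $Y$, we have $a\to1$ and $v_0\to c/4$. Therefore
$$
\frac{Q(v_0)}d\longrightarrow cS-1-2Y,\qquad \Lambda(r_p)\longrightarrow\frac{2Y+S}{\sqrt2}, \tag{4.13}
$$
uniformly for bounded $Y$. The first limit is positive exactly when $Y>Y_*$. The second equals $\lambda_*$ at $Y=Y_*$.

Choose $Y_0$ slightly above $Y_*$, then $d$ small, then $v_1$ close to $-1$ and $v_2$ close to $1$. By Theorem 1 and Lemma 2, the decay is admissible and $\lambda$ is as close to $\lambda_*$ as desired.

Repeat the decay at fixed $\hat r_p$, $v_1$, $v_2$ and sufficiently small $\mu_0$. In Kerr,
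$$
\hat r_p-1=(1+2Y)\sqrt{1-\hat a^2}.
$$
Each step lowers $\hat a$, because $d\hat a/de=(a-\beta)/M^2<0$ by Lemma 2. Hence $Y$ decreases, while Lemma 1 requires $Y>Y_*$.

All decays therefore occur in a compact set of nondegenerate, nearly extremal states with $Y_*\le Y\le Y_0$. On this set each step lowers $\hat a$ by at least a fixed amount, so the run ends. The ratios $(M_{\rm irr,new}-M_{\rm irr})/e$ converge uniformly to $\lambda$ as $\mu_0\to0$. Thus $\eta\to0$, and $\Xi_n$ can be made arbitrarily close to $\Xi_*$.

The conditions on the first decay are strict inequalities, so they persist for small $N_s>0$ at any fixed $\alpha$. The case $\mathcal E=\infty$ follows by letting $\hat E_0$ grow. This completes the proof of Theorem 2. ∎

For the rest of this section, $\hat E_0=\mathcal E=1$. For a given hole, let $\lambda_{\rm opt}$ be the infimum of $\lambda$ over admissible decays, and put $\Xi_{\rm opt}=1/(1+\lambda_{\rm opt})$.

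In Kerr the innermost allowed radius is the marginally bound orbit $\hat r=(1+z)^2$, where $z=\sqrt{1-\hat a}$ [3]. There $s/M=\sqrt2\,z(1+z)$. For $z<\sqrt2-1$, Lemma 2 gives
$$
\lambda_{\rm opt}^{\rm Kerr}=\frac{1}{2(\hat r_+-1)\sqrt{2\hat r_+}}\left[\frac{(1+z)^4(1-z)}{1-(1+\sqrt2)z}-\hat r_+^2\right],\qquad \hat r_+=1+z\sqrt{2-z^2}. \tag{4.14}
$$
For $\hat a=0.99$, $0.998$ and $0.9999$, this gives $\Xi_{\rm opt}\simeq49.5\%$, $55.9\%$ and $59.7\%$. An efficiency above one half therefore requires neither quintessence nor modified gravity.

For small $z$, the bracket in (4.14) is $(4-\sqrt2)z+(6+5\sqrt2)z^2+O(z^3)$. The denominator of the prefactor is $4z(1+z/\sqrt2)+O(z^3)$. Since $d=2\sqrt2\,z+O(z^2)$,
$$
\lambda_{\rm opt}^{\rm Kerr}=\lambda_*+\frac{7+3\sqrt2}{8\sqrt2}\,d+O(d^2). \tag{4.15}
$$

### 4.4 Effect of the structure parameter

Equation (3.3) implies $\lambda>p/(2\sqrt2\,d)$. At any fixed $\hat N_s>0$, the efficiency $\Xi_{\rm opt}$ therefore tends to zero at extremality. In Kerr, this is the limit in which it is largest. The best spin must consequently move away from extremality when the field is switched on.

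**Theorem 3.** *Fix $0\le\alpha<1$. As $\hat N_s\to0^+$,*
$$
\sup_{\hat a}\Xi_{\rm opt}=\Xi_*-\Xi_*^2\sqrt{\frac{3(7+3\sqrt2)}{8}\,\frac{\hat N_s}{1-\alpha}}+O(\hat N_s). \tag{4.16}
$$
*The constant in the remainder may depend on $\alpha$.*

*Proof.* First consider small $d$ and $p$, and write $r=1+dY$. The functions $\Delta/d^2$ and $\Delta'/d$ extend smoothly in $(Y,d,p)$ to $d=0$. Hence $Q(v_0)/d$ is continuous for $Y\ge0$ and smooth for $Y>0$.

At $d=p=0$, (4.13) shows that this function is negative on $[0,Y_*)$ and has a simple zero at $Y_*$. By the implicit function theorem, the innermost allowed radius is $r_0=1+d\,Y(d,p)$, with $Y(d,p)$ smooth. Theorem 1 and Lemma 2 give $\lambda_{\rm opt}=\Lambda(r_0)$. With $H=r_0^2/(1-s(r_0)/a)$,
$$
\lambda_{\rm opt}=\frac{H-1}{d\sqrt A}+\frac pd\,\frac{H}{2M\sqrt A}.
$$
The first term and the coefficient of $p/d$ are smooth at $d=p=0$. Using (4.15),
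$$
\lambda_{\rm opt}=\lambda_*+\frac{7+3\sqrt2}{8\sqrt2}\,d+\frac{p}{2\sqrt2\,d}\big[1+O(d+p)\big]+O(d^2+p). \tag{4.17}
$$
The relation $p\,[1-(d+p)/2]^{\zeta-2}=\zeta\hat N_s$ can be solved for $p$ at every small $d$. It gives $p=\zeta\hat N_s[1+O(d+\hat N_s)]$. In particular, $d=\sqrt{\hat N_s}$ achieves $\lambda_{\rm opt}=\lambda_*+O(\sqrt{\hat N_s})$.

We must also exclude larger $d$. For small $\hat N_s$, both $\Delta(3M)$ and $\Delta'(3M)$ are positive, so $r_+<3M$. Thus $p=O(\hat N_s)$ uniformly in the spin.

Return to the radius used in Section 4.1. Either $Z\le0$, or (4.7) holds and $Z\le\kappa p(r^m-1)/d=O(\hat N_s)$. In both cases, (4.8) gives
$$
\lambda_{\rm opt}\ge\lambda_*(1+d/4)-O(\hat N_s).
$$
Only spins with $d=O(\sqrt{\hat N_s})$ can therefore compete for the optimum, and for these (4.17) applies.

The arithmetic-geometric mean inequality now yields
$$
\inf_{\hat a}\lambda_{\rm opt}=\lambda_*+\sqrt{\frac{(7+3\sqrt2)\,\zeta\hat N_s}{8}}+O(\hat N_s).
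$$
This value is attained, up to the remainder, at $d^2=4\zeta\hat N_s/(7+3\sqrt2)$. Expanding $1/(1+\lambda)$ proves (4.16). ∎

At leading order, increasing either $\hat N_s$ or $\alpha$ lowers the best attainable efficiency. This is compatible with the increase found in Ref. [15], where the initial spin and the decay radius were held fixed.

### 4.5 Strong Rastall coupling

The hypothesis of Theorem 2 cannot be dropped.

**Theorem 4.** *At $\alpha=0.95$ there is a hole with $\Xi_{\rm opt}>0.64$. As $\alpha\to1$,*
$$
\sup_{\hat a,\hat N_s}\Xi_{\rm opt}=1-O\Big(\sqrt{\ln\zeta/\zeta}\Big)\longrightarrow1. \tag{4.18}
$$

*Proof.* For $\alpha=0.95$ we have $\zeta=60$. Take
$$
M=0.88,\qquad N_s=\tfrac1{1500},\qquad a^2=0.76+\tfrac1{1500},\qquad r_p=1.02.
$$
Then $r_+=1$, $d=0.2$, $p=0.04$ and $0.872<a<0.873$. At $r_p$,
$$
0.0606<s<0.0607,\qquad 0<\Delta'<0.1514.
$$
The specific energy (2.6) at $v=0.7$ is less than $0.93$, so $v_0>0.7$. Therefore
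$$
Q(v_0)>2(0.0606)^2(1.49)+2.8(0.872)(0.0606)-1.02(0.1514)>0.
$$
The decay is admissible by Theorem 1. Equation (3.3) gives $\Lambda(r_p)<0.55$, and Lemma 2 then gives $\Xi_{\rm opt}>0.64$.

For the limit $\alpha\to1$, take
$$
d=\tfrac12,\qquad r_p=1+y=m^{1/m},\qquad p=\frac{d+2y}{m-1},
$$
and define $M$ and $a$ by (2.12). Then $\Delta'(r_p)=0$. As $m\to\infty$,
$$
M\to\tfrac34,\qquad a^2\to\tfrac12,\qquad 0<s^2\le y(d+y)=O(\ln m/m).
$$
For large $m$ we have $s<a$. Also $v_0>0$, because the specific energy at $v=0$ is $s/r_p<1$. Hence $Q(v_0)>0$, and Theorem 1 applies. Finally,
$$\Lambda(r_p)=O(s+y+p)=O\big(\sqrt{\ln m/m}\big).$$
Lemma 2 now proves (4.18). ∎

By the Proposition, holes that exceed $\Xi_*$ in this way have no static limit. Their equatorial ergoregion fills the whole interval between the event horizon and the cosmological horizon.

## 5. Conclusion

We have found the sharp upper limit on the energy utilization efficiency of the repetitive Penrose process for Rastall rotating black holes that have a static limit or satisfy $\alpha\le2/3$. In the test-particle limit it is $4/(8-\sqrt2)$ for $\hat E_0=1$, and (4.2) gives it for higher incident energies. The incident particle is responsible both for this limit and for the end of the iteration. A weak quintessence field reduces the optimum by an amount proportional to $\sqrt{\hat N_s}$. Exceeding the limit requires both $\alpha>2/3$ and the absence of a static limit. Table I compares these results with earlier values.

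**Table I.** Energy utilization efficiency for neutral particles. The first three entries are taken from the comparison in Ref. [15]. The others refer to the test-particle limit.

| Black hole | $\hat E_0$ | $\Xi$ | Status |
|---|---|---|---|
| Kerr | $1$ | $25.32\%$ | Numerical example |
| Kerr–de Sitter | $1$ | $24.05\%$ | Numerical example |
| Rastall | $1$ | $43.69\%$ | Numerical example |
| Kerr; Rastall with a static limit or $\alpha\le2/3$ | $1$ | $60.74\%$ | Supremum, Theorem 2 |
| Same class | any $\hat E_0\ge1$ | $76.13\%$ | Supremum, Theorem 2 |
| Rastall with small $\hat N_s$ | $1$ | $0.6074-0.757\sqrt{\hat N_s/(1-\alpha)}$ | Supremum up to $O(\hat N_s)$, Theorem 3 |
| Rastall without a static limit, $\alpha\to1$ | $1$ | tends to $100\%$ | Theorem 4 |

The theorems concern equatorial decays at a triple turning point around nondegenerate holes, with the update rule (2.10). They do not include a dynamical response of the quintessence field. They also optimize a ratio: the runs that approach $\Xi_*$ extract only a small fraction of the mass. The smallest coupling at which the bound can fail lies between $2/3$ and $0.95$, and we have not determined it.

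## References

1. R. Penrose, Riv. Nuovo Cim. **1**, 252 (1969); R. Penrose and R. M. Floyd, Nature Phys. Sci. **229**, 177 (1971).
2. D. Christodoulou, Phys. Rev. Lett. **25**, 1596 (1970).
3. J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).
4. R. M. Wald, Astrophys. J. **191**, 231 (1974).
5. R. Ruffini, M. Prakapenia, H. Quevedo and S. Zhang, arXiv:2405.08229.
6. R. Ruffini, C. L. Bianco, M. Prakapenia, H. Quevedo, J. A. Rueda and S. Zhang, arXiv:2405.10459.
7. L. Hu et al., *Third law of repetitive electric Penrose processes*, arXiv:2510.26866.
8. K. Wang and X.-X. Zeng, *Repetitive Penrose process in Kerr–de Sitter black holes* (2025).
9. X.-X. Zeng and K. Wang, *Repetitive Penrose process in accelerating Kerr black holes* (2026).
10. M. Alloqulov, B. Ahmedov and C. Yuan, arXiv:2603.25630 and arXiv:2612.13467.
11. M. R. Alipour, M. A. S. Afshar and S. Noori Gashti, arXiv:2607.08989; M. A. S. Afshar, M. R. Alipour, S. Noori Gashti and J. Sadeghi, arXiv:2607.19904.
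12. R.-C. Wu, H. Zou, M. Xu and Y.-L. Zhang, arXiv:2611.11943.
13. P. Rastall, Phys. Rev. D **6**, 3357 (1972).
14. R. Kumar and S. G. Ghosh, *Rotating black hole in Rastall theory*, arXiv:1711.08256.
15. A. A. Sabir, M. I. Aslam, A. M. Sultan, K. Wang, H. U. Rehman and Y. Yildirim, *Repetitive Penrose Process in Rastall Rotating Black Holes Immersed in Quintessence Dark Energy*, arXiv:2607.19541.
16. B. Carter, Commun. Math. Phys. **10**, 280 (1968).
17. A. A. Grib, Yu. V. Pavlov and V. D. Vertogradov, Mod. Phys. Lett. A **29**, 1450110 (2014); O. B. Zaslavskii, arXiv:1412.1725.
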